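\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
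\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title[Integral virtual Riemann--Roch]{Integral Virtual Riemann--Roch Theorems for Almost Perfect Obstruction Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savvas proved an equivariant virtual Riemann--Roch theorem for almost perfect obstruction theories. It has rational coefficients and assumes a smooth base, a global embedding and a global presentation of the virtual tangent bundle.

We prove such a theorem in Chow groups with integer coefficients, with optimal denominators and with none of the three assumptions. Over a smooth base we also give a cosection localized version, and we show that every integral relation predicted by the virtual Grothendieck--Riemann--Roch formula holds exactly, torsion included. Finally, we disprove Savvas's conjecture on the virtual Todd class, and we construct an almost perfect obstruction theory on a projective scheme $X$ for which no class in $K^0(X)$ satisfies the Riemann--Roch formula.
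\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Enumerative invariants of a singular moduli space $X$ are defined by means of virtual classes. A perfect obstruction theory gives two of them, the virtual fundamental cycle \cite{LT,BF} and the virtual structure sheaf \cite{Lee}. Several moduli spaces of Donaldson--Thomas theory are only known to carry an \emph{almost perfect} obstruction theory in the sense of Kiem--Savvas \cite{KS}. Here the perfect obstruction theories exist \'etale locally, and only their obstruction sheaves are glued, to a sheaf $\Ob_X$. The coarse intrinsic normal cone $\fc$ still embeds in $\Ob_X$, and the Gysin maps of \cite{CL,KS} give
\[
[X]^\vir=0^!_{\Ob_X}[\fc],\qquad [\sO_X^\vir]=0^!_{\Ob_X}[\sO_\fc].
\]

Virtual Riemann--Roch theorems compare these two classes. They are due to Fantechi--G\"ottsche \cite{FG} and Ciocan-Fontanine--Kapranov \cite{CK} for schemes, to Ravi--Sreedhar \cite{RS} in the equivariant case, and to Khan \cite{Khan} for quasi-smooth derived stacks. For a $G$-equivariant almost perfect obstruction theory on a morphism $f\colon X\to Y$, Savvas \cite[Theorem~5.14]{Sav} proved
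\begin{equation}\label{eq:savvas}
\tau_X^G([\sO_X^\vir])=\td^G\big([E_0]-[E_1]+[f^*T_Y]-[\fg]\big)\cap[X]^\vir .
\end{equation}
He assumes that $Y$ is smooth, that the algebraic space $X$ embeds equivariantly in a smooth one, and that the virtual tangent bundle has a global presentation $[E_0\to E_1]$. He asks whether such a formula holds more generally, and proposes one in \cite[Conjecture~5.4]{Sav}.

These formulas all have rational coefficients. The loss is serious in the equivariant case, since the Chow groups of $BG$ are torsion in positive codimension when $G$ is finite. For smooth varieties, Pappas \cite{Pap} showed that Grothendieck--Riemann--Roch holds in the integral Chow ring after multiplication by one of the Todd denominators
\[
D_n=\prod_{p\text{ prime}}p^{\lfloor n/(p-1)\rfloor}.
\]

In this paper we prove the virtual Riemann--Roch theorem over $\ZZ$. Write $\Td_n=D_n\td_n$, an integer polynomial in the Chern classes. Over $\ZZ$ the virtual structure sheaf does not determine the virtual cycle (Remark~\ref{rmk:sharp}), so we lift both to connective $K$-theory $CK_*$. It carries homomorphisms
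\[
\tau_n^G\colon CK_i^G(X)\longrightarrow A^G_{i-n}(X)
\]
to the integral Chow groups, such that $\sum_n\tau_n^G/D_n$ is the Riemann--Roch transformation of Edidin--Graham \cite{EG2}. Our main result is the following.

\begin{mainthm}\label{thm:A}
Let $G$ be a linear algebraic group and $f\colon X\to Y$ any $G$-equivariant morphism of algebraic spaces with a $G$-equivariant almost perfect obstruction theory. There are virtual pullbacks $f^!$ on $CK_*^G$ and $A_*^G$, and a virtual tangent class $T_f^\vir$, such that for all $y\in CK^G_*(Y)$ and $n\ge0$
\begin{equation}\label{eq:A1}
\tau_n^G(f^!y)=\sum_{i+j=n}\frac{D_n}{D_iD_j}\,\Td_i(T_f^\vir)\cap f^!\tau_j^G(y)
\end{equation}
in $A_*^G(X)$, with integer coefficients. If $Y$ is smooth, then $[X]^\vir_{CK}=f^!1_Y$ refines the virtual cycle and the virtual structure sheaf (see \S\ref{ss:equiv}), and
\begin{equation}\label{eq:A2}
\tau_n^G([X]^\vir_{CK})=\Td_n(T_X^\vir)\cap[X]^\vir,\qquad T_X^\vir=T_f^\vir+[f^*T_Y]-[\fg].
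\end{equation}
\end{mainthm}

The multiplier $D_n$ is optimal, and it does not depend on the actual dimension of $X$. When a global presentation exists, $T_f^\vir$ has the Chern classes of $[E_0]-[E_1]$. Dividing \eqref{eq:A2} by $D_n$ and summing over $n$ therefore recovers \eqref{eq:savvas}.

Now let $Y$ be smooth, and let $q\colon X\to B$ be a proper equivariant morphism to a smooth space, for instance $q=f$. Put $T_q=T_f^\vir+[f^*T_Y]-[q^*T_B]$ and let $d$ be its rank. Over $\QQ$, Grothendieck--Riemann--Roch expresses the Chern classes of $q_*(V\otimes[\sO_X^\vir])$ in terms of the classes $q_*(P\cap[X]^\vir)$, where $P$ is a polynomial in the Chern classes of $T_q$ and $V$. We determine all universal relations among these classes over $\ZZ$.

\begin{mainthm}[Theorem~\ref{thm:relations}]\label{thm:B}
A polynomial relation with integer coefficients among these classes holds in the integral Chow ring $A_G^*(B)$, for all such data of given ranks, if and only if it follows formally from Grothendieck--Riemann--Roch over $\QQ$.
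\end{mainthm}

\begin{cor*}
Let $n\ge\max(0,-d)$, and put $s_n=n!\ch_n$ and $L_{n,d}=\operatorname{lcm}(n!,D_{n+d})$. For every $V\in K^0_G(X)$ we have, in $A^n_G(B)$,
\[
\frac{L_{n,d}}{n!}\,s_n\big(q_*(V\otimes[\sO_X^\vir])\big)=q_*\Big(\big(L_{n,d}\ch(V)\td(T_q)\big)_{n+d}\cap[X]^\vir\Big).
\]
No smaller positive multiple of $s_n(q_*[\sO_X^\vir])$ is universally of the form $q_*(P(T_q)\cap[X]^\vir)$ with $P$ an integer polynomial.
\end{cor*}

For a morphism of smooth quasi-projective varieties with $d\ge0$, this is the formula of Pappas.

The class $T_f^\vir$ lives in a ring $\widehat K^0(X)$ which receives a map from $K^0(X)$. Savvas's conjecture asserts that $\tau_X([\sO_X^\vir])=\td(F)\cap[X]^\vir$ for every $F\in K^0(X)_\QQ$ whose image in $K_0(X)_\QQ$ is $[T_{X/Y}]-[\Ob_X]$. This is false, and in general no choice of $F$ works.

\begin{mainthm}\label{thm:C}
Let $G$ be trivial and let $Y$ be a point.
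\begin{enumerate}
\item The conjecture fails for a perfect obstruction theory on a normal projective threefold.
\item There is an irreducible projective scheme $X$ with an almost perfect obstruction theory such that $\chi([\sO_X^\vir])=8$, while $\int_{[X]^\vir}\td(F)=0$ for every $F\in K^0(X)_\QQ$.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{thm:A} has two main steps. We show that a class on $X$ is the same as a compatible family of classes on the affine schemes smooth over $X$. We then show that on each of these schemes an almost perfect obstruction theory is induced by a perfect one, unique up to isomorphism.

Several ingredients come from earlier work. Limits over smooth charts were introduced in this subject by Kiem--Park \cite{KP}, and our comparison extends Jouanolou's trick \cite{Jou}. For perfect obstruction theories, virtual pullbacks are due to Manolache \cite{Man}, and virtual cobordism classes to Shen \cite{Shen} and Kiem--Park. The calculation on a single chart is a change of orientation, as in \cite{LM} and \cite[Theorem~3.23]{Khan}. Proposition~\ref{prop:smooth} extends results of \cite{Shen,LS}. The maps $\tau_n$ are analogues of the integral Chern characters of Adams \cite{Ad}, studied modulo torsion by Haution \cite{Hau}. Theorem~\ref{thm:B} relies on Vishik's classification of operations \cite{Vis}.

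\subsection*{Layout of the paper}
\S\ref{s:back} states the results that we quote. Affine charts are the subject of \S\ref{s:charts}, and \S\ref{s:vir} uses them to construct $f^!$ and $T_f^\vir$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{s:RR}, and Theorem~\ref{thm:C} in \S\ref{s:conj}. The cosection localized versions are in \S\ref{s:cos}.

\subsection*{Notation and conventions}
We work over $\CC$. Schemes and algebraic spaces are separated and of finite type, as in \cite{Sav}, and ``space'' means algebraic space. Smooth and lci morphisms have constant relative dimension, and bundles and obstruction theories have constant rank. We write $K_0$ and $K^0$ for the Grothendieck groups of coherent sheaves and of vector bundles, and $A_*$ for Chow groups. \emph{Coefficients are in $\ZZ$ unless indicated.} The adjoint representation of $G$ is $\fg$. Evident pullbacks of bundles are often omitted.

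\section{Background on Oriented Theories and Obstruction Theories}\label{s:back}

\subsection{Oriented theories}
Let $\Omega_*$ be algebraic cobordism on quasi-projective schemes \cite{LM}. By a \emph{theory} we mean $H_*=\Omega_*\otimes_{\Omega_*(\pt)}\Lambda$, where $\Lambda$ is a commutative graded $\Omega_*(\pt)$-algebra. The additive formal group law gives $A_*$ \cite[Theorem~4.5.1]{LM}. The Todd genus $[W]\mapsto\chi(\sO_W)\beta^{\dim W}$ is a surjection onto $\ZZ[\beta]$ and gives $CK_*$ \cite{DL}. By \cite{Dai}, $CK_*[\beta^{-1}]=K_0[\beta^{\pm1}]$. Setting $\beta=0$ and $\beta=1$ gives maps $A_i\leftarrow CK_i\to K_0$.

Recall that an \emph{envelope} is a proper morphism that is surjective on points with values in any field.

\begin{thm}\label{thm:known}
Let $H$ be a theory.
\begin{enumerate}
\item \cite{LM} $H$ has projective pushforwards and lci pullbacks, which commute in Tor-independent squares, and Chern class operators with the usual properties. Pullback to a torsor under a vector bundle is bijective. For $Z'\subset Z$ closed, $H(Z')\to H(Z)\to H(Z\setminus Z')\to0$ is exact. The group $\Omega_i(Z)$ is generated by the classes $[W\to Z]=g_*1_W$, with $g\colon W\to Z$ projective and $W$ smooth of dimension $i$.
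\item \cite[Theorem~1.1]{GK} For a projective envelope $Z'\to Z$, the sequence
\[
H(Z'\times_ZZ')\xrightarrow{\pr_{1*}-\pr_{2*}}H(Z')\longrightarrow H(Z)\longrightarrow0
\]
is exact.
\item \cite[Theorem~7.1.3, \S7.4.2]{LM} Let $Q=1+\sum b_ix^i$ with $b_i\in\Lambda_i$, and write $Q(v)$ for the associated multiplicative class. There are homomorphisms $\theta_Q\colon\Omega_*(Z)\to H_*(Z)$ with $\theta_Q[W\to Z]=g_*(Q(T_W)\cap1_W)$. They commute with pushforward, and for an lci morphism $u$
\begin{equation}\label{eq:twist}
\theta_Q(u^*z)=Q(T_u)\cap u^*\theta_Q(z).
\end{equation}
\item \cite[Theorem~5.1]{Vis} Fix $d\in\ZZ$. Suppose given maps of sets $H_{\dim B+d}(B)\to A^*(B)$, for all smooth quasi-projective $B$, commuting with all pullbacks. If they vanish whenever $B$ is a product of projective spaces, then they vanish for all $B$.
\end{enumerate}
\end{thm}

Parts (1) and (2) pass from $\Omega$ to $H$ by right exactness of the tensor product. In (3), we call $Q$ \emph{universal} if $\Lambda=\Omega_*(\pt)[b_1,b_2,\dots]$. The coefficients of the monomials in the $b_i$ in $Q(v)$ then form a $\ZZ$-basis of the polynomials in the Chern classes of $v$.

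The coefficients of $\Td_n$ are coprime integers \cite[Lemma~1.7.3]{Hir}. We have $D_iD_j\mid D_{i+j}$ and $n!\mid D_n$.

\subsection{Almost perfect obstruction theories}\label{ss:apot}
Let $\bL$ denote the cotangent complex truncated to degrees $-1,0$. A perfect obstruction theory is a morphism $E\to\bL$, with $E$ perfect of amplitude $[-1,0]$, that is bijective on $h^0$ and surjective on $h^{-1}$.

\begin{defi}[\cite{KS}]
An \emph{almost perfect obstruction theory} on $f\colon X\to Y$ consists of an \'etale cover $\{X_\alpha\to X\}$, perfect obstruction theories $E_\alpha\to\bL_{X_\alpha/Y}$, and a coherent sheaf $\Ob_X$ with isomorphisms $\Ob_X|_{X_\alpha}\cong h^1(E_\alpha^\vee)$. \'Etale locally on overlaps, the resulting isomorphism $h^1(E_\alpha^\vee)\cong h^1(E_\beta^\vee)$ must be induced by an isomorphism $E_\beta\cong E_\alpha$ over $\bL$. In the equivariant version all these data are equivariant \cite[Definition~4.4]{Sav}.
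\end{defi}

Let $Y$ be smooth, and let $\fc\subset\Ob_X$ be the coarse intrinsic normal cone. For a surjection $F\to\Ob_X|_{X'}$ from a vector bundle on an \'etale $X$-scheme $X'$, let $C_F\subset F$ be the preimage of $\fc$. The sheaves $\mathrm{Tor}_i^{\sO_F}(\sO_{X'},\sO_{C_F})$ are canonically independent of $F$. They glue to the \emph{Koszul homology sheaves} on $X$, whose alternating sum is $[\sO_X^\vir]$ \cite[\S\S2, 4]{KS}.

The virtual cycle is defined in \cite{CL} with rational coefficients, as a sum over the components of $\fc$ with their multiplicities. Given a component, choose an alteration $g\colon X'\to X$ of the closure of its image, and a surjection $F\to g^*\Ob_X$ from a vector bundle. Let $C'\subset F$ be the closure of the preimage of the component over the generic point of $X'$. Its contribution is $g_*0_F^![C']/\deg g$, which is independent of the choices.

\section{Affine Charts of Algebraic Spaces}\label{s:charts}

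\subsection{Charts and homotopies}
A \emph{chart} of a space $X$ is a smooth morphism $S\to X$ with $S$ affine. It need not be surjective. Every $X$-morphism between charts is lci. Two $X$-morphisms $W\to S$ are \emph{homotopic} if they are joined by a chain of $X$-morphisms $W\times\bA^1\to S$.

\begin{lem}\label{lem:charts}
Let $W$ be an affine scheme over $X$.
\begin{enumerate}
\item $W$ has a closed embedding over $X$ into a chart.
\item For any two $X$-morphisms $a,b\colon W\to S$ to a chart, there is a morphism of charts $u\colon S\to S'$ such that $ua$ and $ub$ are homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A closed embedding $W\subset\bA^n$ gives a closed embedding $W\subset X\times\bA^n$. By \cite[Theorem~1.2]{AHHR}, an affine closed subspace of a space has an affine \'etale neighbourhood. Such a neighbourhood of $W$ is a chart of $X$.

(2) Also embed $S\subset\bA^m$, and let $\pi\colon W\to X$ be the structure map. The space $X\times\bA^m\times\bA^n\times\bA^1$ contains $S\times\bA^{n+1}$ as a closed subspace. It also contains $W\times\bA^1$, by the closed embedding
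\[
h(w,t)=\big(\pi(w),\,(1-t)a(w)+tb(w),\,w,\,t\big).
\]
The union of the two is affine by Chevalley's theorem \cite[III.4.1]{Knu}, so it embeds in a chart $S'$. Put $u(s)=(s,0,0)$. Then $h$ joins $(a,\id,0)$ to $(b,\id,1)$, and these maps are joined to $ua$ and $ub$ inside $S\times\bA^{n+1}$.
\end{proof}

\subsection{Theories on algebraic spaces}
For a space $X$ and a theory $H$, define
\[
H(X)=\varinjlim_{Z\to X}H(Z).
\]
The colimit is over the quasi-projective schemes $Z$ proper over $X$, with pushforwards as transition maps. For a chart $S$, the scheme $Z_S=Z\times_XS$ is quasi-projective. Pulling back to $Z_S$ and pushing forward to $S$ defines a restriction $H(X)\to H(S)$, $x\mapsto x_S$, which raises degrees by $\dim(S/X)$. Since charts are flat over $X$, base change gives $u^*x_{S'}=x_S$ for every morphism of charts $u\colon S\to S'$.

\begin{prop}\label{prop:limit}
Restriction is an isomorphism
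\[
H_i(X)\cong\varprojlim_S H_{i+\dim(S/X)}(S),
\]
and there is a single chart $S_0$ for which $H(X)\to H(S_0)$ is injective. For $A_*$ and $K_0[\beta^{\pm1}]$, the group $H(X)$ is the usual one.
\end{prop}

\begin{proof}
Chow's lemma \cite[IV.3.1]{Knu} and noetherian induction give an envelope $Z\to X$ with $Z$ quasi-projective. The map $H(Z)\to H(X)$ is surjective, by Theorem~\ref{thm:known}(2) applied to the envelopes $Z\times_XZ'\to Z'$. By \cite{Jou} there is a torsor $j\colon J\to Z$ under a vector bundle with $J$ affine.

An $X$-morphism $s\colon J\to S$ to a chart gives a morphism $(j,s)\colon J\to Z_S$ of smooth $Z$-schemes, and hence a map
\[
s^\#=(j^*)^{-1}(j,s)^*\colon H(Z_S)\longrightarrow H(Z).
\]
This is a left inverse of the pullback $z\mapsto z|_{Z_S}$. By homotopy invariance it depends only on the homotopy class of $s$, and it is unchanged when $J$ is replaced by a torsor under a vector bundle over $J$. By base change it commutes with pushforward along a projective morphism $Z'\to Z$, where on $Z'$ we use the pullback of $J$.

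\emph{Injectivity.} The scheme $J_2=J\times_XJ$ is affine, and is a torsor under a vector bundle over $Z_2=Z\times_XZ$. By Lemma~\ref{lem:charts} there are a chart $S_0$ and a map $s\colon J\to S_0$ such that $s\pr_1,s\pr_2\colon J_2\to S_0$ are homotopic. Suppose that the image of $z\in H(Z)$ in $H(S_0)$ is zero. By Theorem~\ref{thm:known}(2), $z|_{Z_{S_0}}=(\pr_{1*}-\pr_{2*})w$ for some $w\in H(Z_2\times_XS_0)$. Applying $s^\#$ gives
\[
z=\pr_{1*}(s\pr_1)^\#w-\pr_{2*}(s\pr_2)^\#w=(\pr_{1*}-\pr_{2*})(s\pr_1)^\#w.
\]
Thus $z$ is zero in $H(X)$.

\emph{Surjectivity.} Let $(x_S)$ be a compatible family, and fix a chart $S$. By Lemma~\ref{lem:charts} there are a chart $S'$ and maps $u\colon S\to S'$, $s\colon J\to S'$ whose pullbacks to the affine scheme $J\times_XS$ are homotopic. Lift $x_{S'}$ to $y\in H(Z_{S'})$ and put $z=s^\#y$. The classes $z|_{Z_S}$ and $(\id\times u)^*y$ have the same pullback to the torsor $J\times_XS$ over $Z_S$, so they are equal. Pushing forward to $S$, we see that $x_S$ is the restriction of an element of $H(X)$.

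Apply this to a chart that receives both $S$ and $S_0$. It shows that the unique element restricting to $x_{S_0}$ also restricts to $x_S$. This proves surjectivity.

Finally, for $A_*$ and $K_0$ the colimit maps onto the usual group, by Chow's lemma and d\'evissage. This map is injective because restriction to $S_0$ factors through it.
\end{proof}

We may therefore define operations, and check identities, one chart at a time. We use this in the following ways.
\begin{enumerate}
\item A smooth morphism $X'\to X$ has a pullback, since a chart of $X'$ is a chart of $X$. In particular, a smooth space $Y$ has a class $1_Y$.
\item The ring $\widehat K^0(X)=\varprojlim_SK^0(S)$ has duals and exterior powers, and it acts on $K_0(X)$. Its elements have Chern class operators on $H(X)$.
\item If $B$ is a smooth space, then $A^*(B)$ is a ring and elements of $K_0(B)$ have Chern classes in it.
\end{enumerate}
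The maps $\theta_Q$ pass to the colimit. Formula \eqref{eq:twist} holds for restriction to a chart, by the projection formula. It follows that it holds for all smooth morphisms of spaces.

\subsection{Equivariant theories}
Let $U$ range over the nonempty invariant open subsets of representations of $G$ on which $G$ acts freely with quasi-projective quotient. This class is closed under products. For a $G$-space $X$ put $X_U=X\times^GU$. We define $H^G_i(X)$ as the group of families
\[
x_U\in H_{i+\dim U-\dim G}(X_U)
\]
such that $x_{U\times U'}$ is the pullback of both $x_U$ and $x_{U'}$. By the double fibration argument of \cite{EG1}, $A_i^G(X)$ is the integral equivariant Chow group of Edidin--Graham.

\section{Virtual Pullback and Virtual Tangent Class}\label{s:vir}

In this section $f\colon X\to Y$ is a morphism of spaces with an almost perfect obstruction theory, and $G$ is trivial.

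\subsection{Frames and models}
A \emph{frame} consists of a chart $\pi\colon S\to X$, a chart $M\to Y$, and a closed embedding $S\subset M$ over $Y$. By Lemma~\ref{lem:charts}(1), every chart of $X$ belongs to a frame. Let $\cI$ be the conormal sheaf of $S$ in $M$, and put $\Theta=T_{M/Y}|_S$ and $\Ob_S=\pi^*\Ob_X$. Then $\bL_{S/Y}=[\cI\xrightarrow{\delta}\Theta^\vee]$. Since $\Omega_{S/X}$ is projective, we have
\begin{equation}\label{eq:split}
\bL_{S/Y}\cong\pi^*\bL_{X/Y}\oplus\Omega_{S/X}.
\end{equation}

Let $\cN$ be an $\sO_S$-module. The local obstruction theories give injections of $\mathcal{E}xt^1(\pi^*\bL_{X/Y},\cN)$ into $\mathcal{E}xt^1(\pi^*E_\alpha,\cN)=\Ob_S\otimes\cN$, and these agree on overlaps. We obtain an injection
\[
\jmath\colon\coker\big(\Theta\otimes\cN\to\Hom(\cI,\cN)\big)=\Ext^1(\pi^*\bL_{X/Y},\cN)\longrightarrow\Ob_S\otimes\cN,
\]
natural in $\cN$. Put $o=\jmath[\id_\cI]\in\Ob_S\otimes\cI$. Then $\jmath[\xi]=(1\otimes\xi)o$ for every $\xi\colon\cI\to\cN$.

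\begin{defi}
A \emph{model} is a vector bundle $F$ on $S$, with an element $e\in F\otimes\cI$ and a map $\rho\colon F\to\Ob_S$, such that:
\begin{enumerate}
\item[(a)] $e\colon F^\vee\to\cI$ is surjective;
\item[(b)] $\rho$ is surjective and $(\rho\otimes1)e=o$;
\item[(c)] the kernel of $\rho$ is the image of $\partial=(1\otimes\delta)e\colon\Theta\to F$.
\end{enumerate}
If only (a) and (b) hold, we speak of a \emph{premodel}.
\end{defi}

In a premodel, $\Hom(\cI,\cN)$ embeds in $F\otimes\cN$ and contains the image of $\Theta\otimes\cN$. Moreover $\rho\partial=\jmath[\delta]=0$, because $\delta$ is the image of $\id\in\Theta\otimes\Theta^\vee$.

\begin{lem}\label{lem:model}
Every frame has a model, unique up to isomorphism.
\end{lem}

\begin{proof}
The definitions make sense after any affine \'etale base change of $S$, and Step 1 applies there too.

\emph{Step 1. Given a premodel $(F_0,e_0,\rho_0)$ and a model $(F,e,\rho)$, there is a surjection $\psi\colon F_0\to F$ with $\psi e_0=e$ and $\rho\psi=\rho_0$.}
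Choose $\psi_0$ with $\rho\psi_0=\rho_0$. By (b) and (c), $\psi_0e_0-e=\partial a$ for some $a\in\Theta\otimes\cI$. By (a), $a=he_0$ for some $h\colon F_0\to\Theta$. Then $\psi=\psi_0-\partial h$ satisfies both equations. Its image surjects onto $\Ob_S$ and contains the image of $\psi\partial_0=\partial$, so $\psi$ is surjective.

At a closed point, the kernel of $\partial$ is the tangent space of the fibre of $S\to Y$, and its cokernel is the fibre of $\Ob_S$. Hence all models have the same rank, and uniqueness follows.

\emph{Step 2. Models exist \'etale locally on $S$.}
Work over an affine \'etale $S$-scheme that maps to some $X_\alpha$. By \eqref{eq:split} we have a perfect obstruction theory $E'=\pi^*E_\alpha\oplus\Omega_{S/X}\to\bL_{S/Y}$. The map $\Theta^\vee\to\bL_{S/Y}$ lifts to $E'$, since $\Theta^\vee$ is projective. The cone of the lift has amplitude $[-1,0]$ and no $h^0$, so it is $F^\vee[1]$ for a vector bundle $F$. Thus $E'=[F^\vee\to\Theta^\vee]$. After a homotopy, $E'\to\bL_{S/Y}$ is a map of complexes that is the identity in degree $0$. Its component $e$ in degree $-1$ is surjective, because its cone has no cohomology in degrees $\ge-1$. Conditions (b) and (c) hold by the definitions of $\jmath$ and $\Ob_X$.

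\emph{Step 3. A model exists on $S$.}
Choose a surjection $e_0\colon F_0^\vee\to\cI$ from a free module. Then $o=(\rho_0\otimes1)e_0$ for some $\rho_0\colon F_0\to\Ob_S$. After adding a free summand on which $e_0$ vanishes, we have a premodel. Put
\[
\Ob_0=\coker\partial_0,\qquad K=\ker(\Ob_0\to\Ob_S).
\]

\'Etale locally, Steps 1 and 2 give a surjection $\psi$ onto a model. Its kernel $K'$ is a subbundle of $F_0$ that maps onto $K$. For every $\cN$, the map $\psi\otimes1$ is injective on $\Hom(\cI,\cN)$, hence on the image of $\Theta\otimes\cN$. Therefore $K'\otimes\cN\to\Ob_0\otimes\cN$ is injective. It follows that $K$ is locally free on $S$, and that $K\to\Ob_0$ is injective on fibres.

Lift $K\to\Ob_0$ to a map $K\to F_0$, which is then the inclusion of a subbundle. The quotient $F=F_0/K$ satisfies (b) and (c). For (a), we must show that $\Hom(\cI,\CC_x)\subset F_0|_x$ meets $K|_x$ in zero at each closed point $x$. If $\xi$ lies in both, then $\jmath[\xi]=\rho_0\xi=0$. So $\xi$ comes from $\Theta|_x$ and vanishes in $\Ob_0|_x$. Since $\xi\in K|_x$, it is zero.
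\end{proof}

\subsection{Gluing over the charts}
Fix a frame with a model. The element $e$ gives a closed embedding $k\colon C\to F$ of the normal cone $C=C_{S/M}$. The deformation to the normal cone $M^\circ$ contains $C$ as a principal divisor, with complement $M\times\mathbb{G}_m$. As usual, the specialization $\spe\colon H(M)\to H(C)$ pulls a class back to $M\times\mathbb{G}_m$, extends it to $M^\circ$, and pulls it back to $C$. The choice of extension does not matter, since $C$ has trivial normal bundle. For $y\in H(Y)$ put
\begin{equation}\label{eq:def}
(f^!y)_S=0_F^*\,k_*\,\spe(y_M),\qquad (T_f^\vir)_S=[\Theta]-[F]-[T_{S/X}].
\end{equation}

\begin{prop}\label{prop:glue}
These formulas define a homomorphism $f^!\colon H(Y)\to H(X)$, compatible with change of $\Lambda$, and a class $T_f^\vir\in\widehat K^0(X)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:model}, the classes \eqref{eq:def} depend only on the frame. First consider a morphism of frames $(S'\subset M')\to(S\subset M)$ in which $u\colon S'\to S$ and $M'\to M$ are smooth. Let $N$ be the normal bundle of $S'$ in $M'\times_MS$. \'Etale locally along $S'$, the pair $(M',S')$ is $(M\times\bA^a\times\bA^b,\,S\times\bA^a\times0)$. It follows that $M'^\circ\to M^\circ$ is smooth, that
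\[
0\longrightarrow u^*\cI\longrightarrow\cI'\longrightarrow N^\vee\longrightarrow0
\]
is exact, and that $C'$ is the preimage of $C$ under the map of normal sheaves.

Split this sequence. By naturality, $o'$ is the image of $u^*o$. The subbundle $T_{M'/M}\subset\Theta'$ maps onto $N$ and to zero in $u^*F$. Hence $F'=u^*F\oplus N$ is a model for the primed frame, and $C'$ is the preimage of $C$ under the smooth map $F'\to F$. Each of the three maps in \eqref{eq:def} thus commutes with smooth pullback. The tangent classes agree because $[T_{M'/M}]=[N]+[T_{S'/S}]$ on $S'$.

Now take any two frames $S_i\subset M_i$ and a morphism of charts $u\colon S_1\to S_2$. The frame $S_1\times_XS_2\subset M_1\times_YM_2$ maps smoothly to both. Pulling back along the graph of $u$ shows that the classes \eqref{eq:def} are compatible with $u^*$. For $u=\id$, it shows that they are independent of $M$. We conclude by Proposition~\ref{prop:limit}.
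\end{proof}

When $Y$ is smooth, we put $[X]^\vir_H=f^!1_Y$.

\begin{prop}\label{prop:compare}
Let $Y$ be smooth. The image of $[X]^\vir_{CK}$ in $K_0(X)$ is the virtual structure sheaf of \cite{KS}. Its image in $A_*(X)_\QQ$ is the virtual cycle of \cite{CL}.
\end{prop}

\begin{proof}
It suffices to compare restrictions to charts. Fix a frame and a model. Since $\pi$ is smooth, the coarse intrinsic normal cone of $S$ over $Y$ is $\pi^*\fc$. By (b), it is the image of $C$ in $\Ob_S$. By (c) and the $\Theta$-invariance of $C$, its preimage in $F$ is exactly $C$.

Both constructions recalled in \S\ref{ss:apot} commute with the smooth base change $\pi$. On $S$ they may be computed with the single surjection $F\to\Ob_S$. The restricted classes are therefore $0_F^*[\sO_C]$ and $0_F^*[C]$. These agree with \eqref{eq:def}, because $\spe[\sO_M]=[\sO_C]$ and $\spe[M]=[C]$.
\end{proof}

From now on $[X]^\vir$ denotes the integral class $[X]^\vir_A$. The Chern classes of $T_f^\vir$ can be described without charts.

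\begin{prop}\label{prop:chern}
Let $g\colon W\to X$ be proper, with $W$ smooth and quasi-projective. Using underived pullbacks and duals, put
\[
v_g=[(g^*\Omega_{X/Y})^\vee]-[g^*\Ob_X]\in K_0(W)=K^0(W).
\]
Then $c_i(T_f^\vir)\cap g_*w=g_*(c_i(v_g)\cap w)$ for all $w\in H(W)$. In particular, let $[E_0\to E_1]$ be a complex of vector bundles with cokernel $\Ob_X$ whose dual has cokernel $\Omega_{X/Y}$. Then $T_f^\vir$ and $[E_0]-[E_1]$ have the same Chern class operators.
\end{prop}

\begin{proof}
On the smooth scheme $W_S$, the pullback of $\partial$ has kernel $(\Omega_{S/Y}|_{W_S})^\vee$ and cokernel $\Ob_X|_{W_S}$. By \eqref{eq:split} and the flatness of $W_S\to W$, the classes $(T_f^\vir)_S$ and $v_g$ have the same pullback to $W_S$. The projection formula gives the first claim on each chart. Taking kernel and cokernel also gives $g^*([E_0]-[E_1])=v_g$. The second claim follows, since the classes $g_*w$ generate $H(X)$.
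\end{proof}

This applies to every global presentation in the sense of \cite[Definition~5.5]{Sav}.

\section{Integral Virtual Riemann--Roch}\label{s:RR}

\subsection{The non-equivariant case}
We keep the setting of \S\ref{s:vir} and begin with a formula that has no denominators.

\begin{thm}\label{thm:universal}
For every theory $H$, every series $Q$ and every $y\in\Omega_*(Y)$,
\[
\theta_Q(f^!y)=Q(T_f^\vir)\cap f^!\theta_Q(y).
\]
If $Y$ is smooth and $T_X^\vir=T_f^\vir+[f^*T_Y]$, then $\theta_Q[X]^\vir_\Omega=Q(T_X^\vir)\cap[X]^\vir_H$.
\end{thm}

\begin{proof}
Fix a frame and a model. The pullbacks that define $\spe$ are along morphisms with trivial tangent class, so $\theta_Q$ commutes with $\spe$. It also commutes with $k_*$. By \eqref{eq:twist},
\[
\theta_Q\,0_F^*=Q(F)^{-1}\cap0_F^*\,\theta_Q,\qquad\theta_Q(y_M)=Q(T_{M/Y})\cap\theta_Q(y)_M.
\]
Chern classes of a bundle on $M$ commute with $\spe$, $k_*$ and $0_F^*$. Hence
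\[
Q(T_{S/X})\cap\theta_Q(f^!y)_S=\theta_Q\big((f^!y)_S\big)=Q(\Theta)Q(F)^{-1}\cap\big(f^!\theta_Q(y)\big)_S.
\]
This is the first formula on $S$, and Proposition~\ref{prop:limit} gives it on $X$. The second follows from $\theta_Q(1_Y)=Q(T_Y)\cap1_Y$.
\end{proof}

Consider the graded subring
\[
R=\bigoplus_{n\ge0}\ZZ\cdot\frac{t^n}{D_n}\subset\QQ[t].
\]
The series $Q=tx/(1-e^{-tx})$ has coefficients in $R$. Its multiplicative class is $\td_t=\sum\Td_n\,t^n/D_n$. Take $H=A_*\otimes_\ZZ R$, which is a direct sum of copies of $A_*$ and so retains all torsion. For a smooth projective $W$, Hirzebruch--Riemann--Roch gives
\[
\theta_Q([W]\cdot z)=\chi(\sO_W)\,t^{\dim W}\,\theta_Q(z).
\]
Thus $\theta_Q$ factors through the quotient $CK_*$ of $\Omega_*$.

\begin{defi}
The \emph{integral Riemann--Roch transformation} is the resulting map
\[
\tau=\sum_{n\ge0}\tau_n\otimes\frac{t^n}{D_n}\colon CK_*(X)\longrightarrow A_*(X)\otimes R.
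\]
\end{defi}

We have $\tau_n[W\to X]=g_*(\Td_n(T_W)\cap[W])$. Let $\tau_X$ be the usual rational transformation, and let $\bar z$ be the image of $z\in CK_i(X)$ in $K_0(X)$. Covariance of $\tau_X$ and its value on smooth varieties give
\begin{equation}\label{eq:rational}
\tau_X(\bar z)=\sum_n\tau_n(z)/D_n\quad\text{in }A_*(X)_\QQ.
\end{equation}
Theorem~\ref{thm:universal} now reads
\begin{equation}\label{eq:tau}
\tau(f^!y)=\td_t(T_f^\vir)\cap f^!\tau(y),\qquad y\in CK_*(Y).
\end{equation}

\subsection{The equivariant case}\label{ss:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An equivariant almost perfect obstruction theory descends to each $f_U\colon X_U\to Y_U$, as in \cite[Proposition~5.11]{Sav}. The morphism $f_{U\times U'}$, with its obstruction theory, is a smooth base change of $f_U$. A frame and a model for the former are therefore a frame and a model for the latter, and they give the same classes \eqref{eq:def}. Hence the maps $f_U^!$ define $f^!\colon H^G(Y)\to H^G(X)$. Likewise the family $T_f^\vir=(T^\vir_{f_U})_U$ has Chern class operators on $H^G(X)$.

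Let $T_U$ also denote the bundle on $X_U$ induced by the representation containing $U$. Define
\[
\tau^G(x)_U=\td_t(T_U)^{-1}\cap\tau(x_U).
\]
By \eqref{eq:twist} this is a compatible family. We let $\tau_n^G$ be its coefficient of $t^n/D_n$. Apply \eqref{eq:tau} to $f_U$ and multiply by $\td_t(T_U)^{-1}$, which commutes with $f_U^!$. The coefficient of $t^n/D_n$ is \eqref{eq:A1}. If $Y$ is smooth, then $[T_{Y_U}]=[T_Y]+[T_U]-[\fg]$. So $\tau^G(1_Y)=\td_t([T_Y]-[\fg])\cap[Y]$, and \eqref{eq:A2} follows.

It remains to compare with the classes of \cite{Sav}. By Proposition~\ref{prop:compare} and \cite[Proposition~5.11]{Sav}, the image of $[X]^\vir_{CK}$ in $A^G_*(X)_\QQ$ is the equivariant virtual cycle. Its image in each $K_0(X_U)$ is the class induced by $[\sO_X^\vir]\in K_0^G(X)$. This is the sense in which it refines both. By \eqref{eq:rational} and the definition of the Edidin--Graham transformation, $\tau_X^G([\sO_X^\vir])=\sum_n\tau_n^G([X]^\vir_{CK})/D_n$.
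\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $G=\mathbb{G}_m^n$ act on $X=\bA^n$ in the standard way, with zero obstruction sheaf. The codimension $n$ part of $\tau_X^G([\sO_X])$ has denominator exactly $D_n$, so the multiplier cannot be lowered.

Nor can $[X]^\vir_{CK}$ be replaced by $[\sO_X^\vir]$. Let $G=(\ZZ/2)^2$ and $X=Y=\pt$, so that $A_G^*(X)=\ZZ[a,b]/(2a,2b)$. Take for $\Ob_X$ either the sum of the three nontrivial characters or the trivial representation of rank $3$. In both cases $[\sO_X^\vir]=\sum(-1)^i[\wedge^i\Ob_X^\vee]$ has character zero, so it vanishes. But $[X]^\vir$ is $ab(a+b)\ne0$ in the first case and $0$ in the second.
\end{rmk}

\subsection{Grothendieck--Riemann--Roch}\label{ss:GRR}
Theorem~\ref{thm:universal} lets us replace $X$ by smooth varieties, together with their tangent bundles.

\begin{prop}\label{prop:smooth}
Let $G$ be trivial and $Y$ smooth, and write $[X]^\vir_\Omega=\sum_an_a[g_a\colon Z_a\to X]$ with $n_a\in\ZZ$. For every theory $H$, every list $\bV$ of vector bundles on $X$, and every integer polynomial $P$ in Chern classes,
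\[
P(T_X^\vir,\bV)\cap[X]^\vir_H=\sum_an_a\,g_{a*}\big(P(T_{Z_a},\bV)\cap1_{Z_a}\big).
\]
\end{prop}

\begin{proof}
Compare coefficients in Theorem~\ref{thm:universal} for the universal $Q$. This gives the formula in $\Omega_*(X)$ when $P$ involves only the tangent class. Then apply the projection formula and map to $H$.
\end{proof}

Fix $d\in\ZZ$ and a list of ranks $\mathbf r=(r_1,\dots,r_m)$. A \emph{family of type $(d,\mathbf r)$} consists of the following data:
\begin{itemize}
\item $G$ and $f\colon X\to Y$ as in Theorem~\ref{thm:A}, with $Y$ smooth;
\item a proper equivariant morphism $q\colon X\to B$ to a smooth space, such that $T_q$ has rank $d$;
\item equivariant vector bundles $\bV=(V_1,\dots,V_m)$ on $X$ of ranks $\mathbf r$.
\end{itemize}
Let $P$ be an integer polynomial in the variables $c_i(T)$, $i\ge1$, and $c_i(V_j)$, $1\le i\le r_j$. Let $\Phi$ be an integer polynomial in the exterior powers of $T$, of the $V_j$ and of their duals. The \emph{tautological classes} of the family are
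\[
\kappa(P)=q_*\big(P(T_q,\bV)\cap[X]^\vir\big),\qquad\lambda_i(\Phi)=c_i\big(q_*(\Phi(T_q,\bV)\otimes[\sO_X^\vir])\big),
\]
where $\lambda_0$ stands for the rank. They are formed on each $B_U$ and lie in $A^*_G(B)$.

A \emph{relation} is an integer polynomial $\cR$ in the symbols $\kappa(P)$ and $\lambda_i(\Phi)$. Introduce an indeterminate $k_\mu$ for each monomial $\mu$ in the Chern classes with $\deg\mu\ge d$. Put $k_\mu=0$ if $\deg\mu<d$, and extend $k$ linearly. We substitute $k_P$ for $\kappa(P)$. For the $\lambda_i(\Phi)$ we substitute the rank and Chern classes determined by
\[
\ch_n=k_{(\ch(\Phi)\td(T))_{n+d}},\qquad n\ge0.
\]
This turns $\cR$ into a polynomial $\cR_\QQ\in\QQ[k_\mu]$. To say that $\cR$ follows formally from Grothendieck--Riemann--Roch means that $\cR_\QQ=0$.

\begin{thm}\label{thm:relations}
A relation $\cR$ vanishes in $A_G^*(B)$ for every family of type $(d,\mathbf r)$ if and only if $\cR_\QQ=0$.
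\end{thm}

\begin{proof}
Suppose first that $\cR_\QQ=0$.

\emph{Step 1. Reduction to smooth varieties.} Passing to $X_U\to B_U$, we may assume that $G$ is trivial. In $K$-theory the first Chern class of a line bundle $L$ is $x=1-[L^\vee]$, so $[L^\vee]=1-x$ and $[L]=(1-x)^{-1}$. By the splitting principle, $\Phi$ is therefore a power series in the $K$-theoretic Chern classes of $T$ and the $V_j$. Its coefficients are integers depending only on $\Phi$, $d$ and $\mathbf r$. Only finitely many terms are nonzero on a given quasi-projective scheme.

We may thus apply Proposition~\ref{prop:smooth} in Chow groups and in $K$-theory, with $q^*T_B$ added to the list of bundles. It shows that the tautological classes are those of a formal sum
\begin{equation}\label{eq:cycle}
\sum_an_a\,(Z_a\to B,\bV)
\end{equation}
of proper morphisms of relative dimension $d$ from smooth quasi-projective varieties. Here the direct images are added before their Chern classes are taken. By Proposition~\ref{prop:limit}, we may replace $B$ by a chart.

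\emph{Step 2. The relation as an operation.} After a twist by a suitable very ample line bundle, the $V_j$ are globally generated on $\coprod Z_a$. They are therefore pulled back from bundles on a product $\Gamma$ of Grassmannians and a projective space. Fix $\Gamma$ with these bundles, and let $B$ vary over smooth quasi-projective varieties.

Any class $z=\sum n_a[h_a\colon Z_a\to B\times\Gamma]$ in $\Omega_{\dim B+d}(B\times\Gamma)$ gives a sum \eqref{eq:cycle}. For the universal $Q$ we have
\[
\sum_an_a\,h_{a*}\big(Q(T_{Z_a}-T_B)\cap1_{Z_a}\big)=Q(T_B)^{-1}\cap\theta_Q(z).
\]
The right side depends only on $z$. By \eqref{eq:twist}, it commutes with pullback along any morphism $B'\to B$. The direct images in the definition of the tautological classes are obtained from its coefficients, by applying Chern classes from $\Gamma$ and pushing forward to $B$. So the value $\cR(z)\in A^*(B)$ depends only on $z$, and it commutes with pullback.

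\emph{Step 3. Vanishing.} Decompose $\Gamma$ into affine cells. For each cell $c$, let $W_c\to\Gamma$ be a resolution of its closure that is an isomorphism over the cell. By localization and homotopy invariance, every $z$ has the form $\sum_cx_c\times[W_c\to\Gamma]$ with $x_c\in\Omega_*(B)$.

Let $H=\Omega_*[e_c]$, with one variable $e_c$ of degree $\dim W_c$ for each cell. For an element of $H_{\dim B+d}(B)$, let $x_c$ be its coefficient of $e_c$, and send it to $\cR(\sum x_c\times[W_c\to\Gamma])$. These maps commute with pullback. Their values are torsion, by the classical Grothendieck--Riemann--Roch theorem and the assumption $\cR_\QQ=0$. They therefore vanish on products of projective spaces. By Theorem~\ref{thm:known}(4), they vanish on all $B$.

\emph{Step 4. The converse.} We first note that the Chern numbers $\int_W\mu$ of smooth projective varieties $W$ of a given dimension, with bundles of ranks $\mathbf r$, are linearly independent. Indeed, consider a nonzero linear relation, and write it as $\sum_IP_I(T)x^I$ in the Chern roots $x_i$ of the bundles. Choose $I$ of least degree with $P_I\ne0$. Evaluate on $W_0\times\prod\PP^{I_i}$, with the hyperplane classes as roots. We find $\int_{W_0}P_I=0$ for all $W_0$, which contradicts the independence of ordinary Chern numbers.

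Suppose that $\cR$ always vanishes, and that $\cR_\QQ$ involves $k_{\mu_1},\dots,k_{\mu_s}$ and has degree at most $\nu$, with $\nu\ge1$. Choose rational combinations $w_j$ of varieties with bundles, of dimension $\deg\mu_j$, whose only nonzero Chern number is $\int\mu_j=1$. Put
\[
B=\prod_{j=1}^s\big(\PP^{\deg\mu_j-d}\big)^\nu.
\]
Let $B_{jl}\subset B$ be a fibre of the projection to the factor indexed by $(j,l)$, and put $h_j=\sum_l[B_{jl}]$. Each $B_{jl}$ has trivial normal bundle. So for $a_j\in\QQ$, the combination $\sum_{j,l}a_j(w_j\times B_{jl}\to B)$ has relative dimension $d$ and satisfies $\kappa(\mu_j)=a_jh_j$.

The value of $\cR_\QQ$ on a combination of finitely many fixed morphisms is a polynomial in their multiplicities. It vanishes at positive integers, which correspond to disjoint unions, so it vanishes identically. Hence $\cR_\QQ(a_1h_1,\dots,a_sh_s)=0$ for all $a_j$. Every monomial of degree at most $\nu$ in the $h_j$ is nonzero, so $\cR_\QQ=0$.
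\end{proof}

\begin{proof}[Proof of the Corollary]
Write $V=V_1-V_2$. Since $i!\,D_{n+d-i}$ divides $D_{n+d}$, both sides are integer polynomials in tautological classes. Their difference $\cR$ satisfies $\cR_\QQ=0$, so Theorem~\ref{thm:relations} applies. Conversely, if $a\,s_n(q_*[\sO_X^\vir])=\kappa(P)$ always holds, the theorem gives $P_{n+d}=a\,n!\td_{n+d}$. Thus $D_{n+d}$ divides $a\,n!$, and $L_{n,d}/n!$ divides $a$.
\end{proof}

The theorem says more than the corollary. For example, if $d=1$ and $V$ has rank $0$, it gives
\[
2c_1\big(q_*(V\otimes[\sO_X^\vir])\big)=q_*\big((s_2(V)+c_1(V)c_1(T_q))\cap[X]^\vir\big).
\]
The corollary gives only six times this identity.

\section{The Conjecture on the Virtual Todd Class}\label{s:conj}

In this section $G$ is trivial and $Y$ is a point.

\subsection{A cone over a scroll}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $X\subset\PP^5$ be cut out by the three maximal minors of
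\[
\begin{pmatrix}x_0&x_2&x_3\\x_1&x_3&x_4\end{pmatrix}.
\]
It is the cone over the smooth cubic scroll $\Sigma=X\cap\{x_5=0\}$, and it is a normal threefold. The equations give a perfect obstruction theory with $E^\vee=[T_{\PP^5}|_X\to\sO_X(2)^{\oplus3}]$, of virtual dimension $2$. The Koszul complex shows that $\chi([\sO_X^\vir])=2$.

Let $\ell_1\subset\Sigma$ be the directrix and $\ell_2\subset\Sigma$ a ruling. These lines meet at a point $p$, and their self-intersections in $\Sigma$ are $-1$ and $0$. They lie in the smooth locus of the projective variety $X$, so their structure sheaves define a class
\[
\Delta=[\sO_{\ell_1}]-[\sO_{\ell_2}]\in K^0(X).
\]
Let $\ell$ be the line joining $p$ to the vertex. The lines $\ell_i$ and $\ell$ span a plane contained in $X$, so they have the same class in $K_0(X)$. Thus $\Delta$ maps to zero in $K_0(X)$, and $F=[E^\vee]+\Delta$ satisfies the hypothesis of the conjecture.

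The class $\Delta$ has rank $0$. Its determinant is trivial outside a subset of codimension $2$, hence trivial. On the smooth locus, $\Ob_X$ is a line bundle isomorphic to $\det T_X$, and the Koszul homology sheaves are $\sO_X$ and $\Ob_X^\vee$. By adjunction, $\det T_X$ has degree $2$ on $\ell_1$ and degree $3$ on $\ell_2$. Virtual Riemann--Roch now gives
\[
-\int_{[X]^\vir}c_2(\Delta)=\chi(\Delta\otimes[\sO_X^\vir])=2-3=-1.
\]
It follows that
\[
\int_{[X]^\vir}\td(F)=2+\frac1{12}\ne\chi([\sO_X^\vir]).\qedhere
\]
\end{proof}

\subsection{A virtual tangent class that does not come from $K^0(X)$}
The second example is obtained by regluing a zero locus along automorphisms that act trivially on its obstruction sheaf.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
\emph{Step 1. A zero locus.} Let $\Sigma\subset\PP^3$ be a smooth quartic containing two skew lines $\ell_1,\ell_2$, such as the Fermat quartic. Let $h$ be its hyperplane class and $N=\sO_\Sigma(\ell_1-\ell_2)$. Then $N\cdot h=0$ and $N^2=-4$. Let $\Pi\to\Sigma$ be the $\PP^1$-bundle that completes the total space of $N$. We identify $\Sigma$ with the zero section, and write $x$ for its equation, a section of $\sO_\Pi(\Sigma)$. With coordinates $y,z$ on $\bA^2$, put
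\[
X_0=\{xy=xz=y^2=z^2=0\}\subset M=\Pi\times\bA^2.
\]
Thus $\sO_{X_0}=\sO_\Pi\oplus\sO_\Sigma\,y\oplus\sO_\Sigma\,z\oplus\sO_\Sigma\,yz$.

As the zero locus of a section of $\sO(\Sigma)^{\oplus2}\oplus\sO^{\oplus2}$, the scheme $X_0$ has a perfect obstruction theory of virtual dimension $1$. Imposing the last two equations first, we find
\begin{equation}\label{eq:X0}
[X_0]^\vir=4\,c_1(N)\cap[\Sigma].
\end{equation}
Near a point of $\Sigma$, trivialize $\sO_\Pi(\Sigma)$. The obstruction sheaf is then the quotient of $\sO_{X_0}^{\oplus4}$ by the vectors
\[
(y,z,0,0),\qquad(x,0,2y,0),\qquad(0,x,0,2z).
\]
Multiply the first by $z$ and by $y$, the second by $z$, and the third by $y$. This shows that $yz$ annihilates $\Ob_{X_0}$.

\emph{Step 2. Regluing.} The pairing $H^1(T_\Sigma)\times H^1(\Omega_\Sigma)\to H^2(\sO_\Sigma)$ is perfect, and $\operatorname{Pic}\Sigma$ is countable. So we can choose $\xi\in H^1(T_\Sigma)$ such that, for line bundles $L$,
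\begin{equation}\label{eq:xi}
\xi\cup c_1(L)=0\iff c_1(L)\in\QQ h.
\end{equation}
Take an affine open cover $\{\Pi_\alpha\}$ of $\Pi$, and represent $\xi$ by a cocycle $\xi_{\alpha\beta}$ on the induced cover of $\Sigma$. The formula
\[
g_{\alpha\beta}(a)=a+yz\,\xi_{\alpha\beta}(a|_\Sigma)
\]
defines a cocycle of automorphisms of $\sO_{X_0}$. Let $X$ be the scheme obtained by gluing the $X_0|_{\Pi_\alpha}$ along it. The schemes $X$ and $X_0$ have the same closed subscheme $\{yz=0\}$, and $X_{\mathrm{red}}=\Pi$. By Step 1, we may regard $\Ob_{X_0}$ as a sheaf $\Ob_X$ on $X$.

We claim that this sheaf and the perfect obstruction theories of the $X_0|_{\Pi_\alpha}$ form an almost perfect obstruction theory. Away from $\Sigma$ the $g_{\alpha\beta}$ are the identity. Near a point of $\Sigma$, trivialize $\sO_\Pi(\Sigma)$, and extend $\xi_{\alpha\beta}$ to a vector field $\tilde\xi$ on $M$ that kills $x$, $y$ and $z$. Let $I$ be the ideal of $X_0$. Since $(yz)^2\in I^2$, the map $1+yz\,\tilde\xi$ is an automorphism of $\sO_M/I^2$. It lifts $g_{\alpha\beta}$ and fixes the four equations. It therefore induces an automorphism, over $g_{\alpha\beta}$, of the obstruction theory
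\[
[\sO_{X_0}^{\oplus4}\to\Omega_M|_{X_0}]\longrightarrow[I/I^2\to\Omega_M|_{X_0}],
\]
which fixes the basis of $\sO_{X_0}^{\oplus4}$. The induced map on $\Ob_{X_0}$ is the identity, because $g_{\alpha\beta}$ is the identity modulo $yz$. This proves the claim.

\emph{Step 3. Line bundles on $X$.} The closed subscheme $X'=\{x=0\}\subset X$ is a deformation of $\Sigma$ over $\CC[y,z]/(y^2,z^2)$. It is the pullback of the first order deformation $\xi$ along $\epsilon\mapsto yz$. As $H^1(\sO_\Sigma)=0$, a line bundle $L$ on $\Sigma$ has only the trivial extension modulo $yz$. The obstruction to extending it to $X'$ is $\xi\cup c_1(L)$. By \eqref{eq:xi}, every line bundle on $X$ restricts on $\Sigma$ to a rational multiple of $h$.

Conversely, $\sO_\Sigma(mh)$ extends to $X'$. Let $\Sigma_\infty\subset\Pi$ be the section at infinity. For large $m$, the bundle $\sO_\Pi(\Sigma_\infty+mh)$ is ample and restricts to $\sO_\Sigma(mh)$. Since $\sO_X=\sO_\Pi\times_{\sO_\Sigma}\sO_{X'}$, the two bundles glue to a line bundle on $X$. It is ample on $X_{\mathrm{red}}$, so $X$ is projective.

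\emph{Step 4. The two sides of the formula.} The components of the cone $\fc$ lie over $\Pi$. They and their multiplicities are determined locally, and the gluing is the identity on $\Ob_{X_0}|_\Pi$. By \S\ref{ss:apot}, $[X]^\vir$ is therefore given by \eqref{eq:X0} in $A_1(\Pi)_\QQ$.

We also have $\Omega_X|_\Pi=\Omega_{X_0}|_\Pi$, since $d(yz)$ vanishes on $\Pi$. Apply Proposition~\ref{prop:chern} to $\Pi\to X$ and to $\Pi\to X_0$. It shows that $T_X^\vir$ has the Chern classes of $[T_\Pi]-2[\sO_\Pi(\Sigma)]$. The first of these restricts to $-c_1(N)$ on $\Sigma$. By Theorem~\ref{thm:A},
\[
\chi([\sO_X^\vir])=\frac12\int_{[X]^\vir}c_1(T_X^\vir)=-2N^2=8.
\]
On the other hand, let $F\in K^0(X)_\QQ$. Step 3, applied to determinants, gives $c_1(F|_\Sigma)\in\QQ h$. Hence
\[
\int_{[X]^\vir}\td(F)=2\,c_1(F|_\Sigma)\cdot N=0.\qedhere
\]
\end{proof}

In particular, this almost perfect obstruction theory has no global presentation, although $X$ is projective. No perfect obstruction theory on $X$ has the same virtual cycle and virtual structure sheaf.

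\section{Cosection Localization}\label{s:cos}

Let $f$ be as in Theorem~\ref{thm:A}, with $Y$ smooth. Let $\sigma\colon\Ob_X\to\sO_X$ be an invariant cosection with zero locus $X(\sigma)$. As in \cite{KL1}, we assume that $\sigma$ vanishes on the image of the natural map $f^*T_Y\to\Ob_X$. This is automatic if $Y$ is a point.

We recall the localized Gysin map. It is due to Kiem--Li \cite{KL1,KL2} for $A_*$ and $K_0$, and to Kiem--Park \cite[\S5]{KP} in general. Let $F$ be a vector bundle on a quasi-projective scheme $S$, with a cosection $\sigma$. Let $F(\sigma)\subset F$ be the locus where $\sigma$ vanishes as a function. Let $b\colon\tilde S\to S$ be the blowup of $S(\sigma)$, with exceptional divisor $i\colon\Xi\to\tilde S$, and let $K$ be the kernel of the surjection $b^*F\to\sO(-\Xi)$. Define the series $\gamma$ by $c_1(L^\vee)=c_1(L)\gamma(c_1(L))$. Every $\zeta\in H(F(\sigma))$ is a sum of the direct images of classes $\zeta'\in H(K)$ and $\zeta''\in H(F|_{S(\sigma)})$. The class
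\begin{equation}\label{eq:cos}
0^!_{F,\sigma}\zeta=b_*\big(\gamma(c_1(\sO(\Xi)))\cap i^*0_K^*\zeta'\big)+0_F^*\zeta''\in H(S(\sigma))
\end{equation}
depends only on $\zeta$. The formula commutes with smooth base change in $S$. It is unchanged by pulling $\zeta$ back along a surjection of vector bundles onto $F$.

Suppose first that $G$ is trivial, and take a frame with a model. By our assumption, $\sigma$ is a cosection for the absolute obstruction theory $[F^\vee\to\Omega_M|_S]$ of $S$. The cone reduction theorem \cite[\S4]{KL1} then says that $C_{S/M}$ is supported in $F(\sigma)$. We obtain a class
\begin{equation}\label{eq:locchart}
0^!_{F,\sigma}\,\spe(1_M)\in H(S(\sigma)).
\end{equation}
By the two properties of \eqref{eq:cos} just noted, the proof of Proposition~\ref{prop:glue} applies to these classes. They are thus independent of $M$ and compatible with morphisms of charts.

By Lemma~\ref{lem:charts}, every chart of $X(\sigma)$ maps to some $S(\sigma)$. Two such maps factor through $(S_1\times_XS_2)(\sigma)$. Proposition~\ref{prop:limit} therefore glues the classes \eqref{eq:locchart} to a class $[X]^\vir_{H,\loc}\in H(X(\sigma))$. In the same way $T_X^\vir$ restricts to $\widehat K^0(X(\sigma))$. For general $G$ we apply this to each $X_U$.

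In the setting of \cite[\S6]{Sav}, the sheaf $\Ob_X$ is a quotient of a vector bundle $E_1$, and the localized classes are defined by applying $0^!_{E_1,\sigma}$ to the preimage of $\fc$. They agree with ours. Indeed, on a chart we can pull both cones back to a bundle that surjects onto $E_1$ and $F$ over $\Ob_S$, where they coincide.

\begin{thm}
For all $n\ge0$ we have, in $A_*^G(X(\sigma))$ with integer coefficients,
\[
\tau_n^G([X]^\vir_{CK,\loc})=\Td_n(T_X^\vir)\cap[X]^\vir_{A,\loc}.
\]
Let $q\colon X(\sigma)\to B$ be a proper equivariant morphism to a smooth space. Then every relation with $\cR_\QQ=0$ holds for the tautological classes formed from the localized virtual classes.
\end{thm}

\begin{proof}
We claim that $\theta_Q\,0^!_{F,\sigma}=Q(F)^{-1}\cap0^!_{F,\sigma}\,\theta_Q$. For the second term of \eqref{eq:cos} this is \eqref{eq:twist}. In the first term, the two pullbacks contribute $Q(K)^{-1}Q(\sO(\Xi))^{-1}$.

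Since $c_1(L)=0_L^*0_{L*}$, the map $\theta_Q$ turns the operator $c_1(L)$ into $c_1(L)/Q(L)$. It thus turns $\gamma(c_1(L))$ into $\gamma'(c_1(L))$, for a series $\gamma'$ independent of $L$. Apply $\theta_Q$ to the definition of $\gamma$, for $\sO(1)$ on all projective spaces. This gives the identity of series
\[
\frac{x\gamma(x)}{Q(x\gamma(x))}=\frac{x}{Q(x)}\,\gamma'(x),
\]
where $\gamma$ now refers to $H$. So the factor $\gamma$ contributes $Q(\sO(\Xi))/Q(\sO(-\Xi))$. The total contribution is $Q(K)^{-1}Q(\sO(-\Xi))^{-1}=Q(F)^{-1}$, as claimed.

Using the claim in place of the formula for $0_F^*$, the proof of Theorem~\ref{thm:universal} gives, for trivial $G$,
\[
\theta_Q[X]^\vir_{\Omega,\loc}=Q(T_X^\vir)\cap[X]^\vir_{H,\loc}.
\]
The first assertion follows as in \S\ref{ss:equiv}. The same identity gives Proposition~\ref{prop:smooth} on $X(\sigma)$. That proposition is all that Steps 1--3 of the proof of Theorem~\ref{thm:relations} use about the virtual classes, so the second assertion follows too.
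\end{proof}

\end{document}
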